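\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Hamiltonian Tetrahedralizations\\ with Fewer Steiner Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give two constructions of tetrahedralizations whose dual graph has a
Hamiltonian cycle. The first applies to every set of points in general
position in $\mathbb{R}^3$. It adds at most $\lfloor (m+3)/5\rfloor$ Steiner
points, where $m$ is the number of convex hull vertices; the best previous
bound was $\lfloor (m-2)/2\rfloor$. The second applies when the graph of the
hull is $4$-connected, and adds no points at all under a local convexity
condition. Whether Steiner points can always be avoided remains open.
\end{abstract}

\section{Introduction}

Thirty years ago, Arkin, Held, Mitchell, and Skiena~\cite{ahms} showed that
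every planar point set in general position has a triangulation whose dual
graph contains a Hamiltonian path. The analogous question in three dimensions
is still unanswered, even for the vertices of a convex polytope; it is
Problem~29 of The Open Problems Project~\cite{topp}. The motivation comes from
rendering: along such a path, each tetrahedron is obtained from the previous
one by replacing a single vertex.

The obvious candidate, joining one vertex to all the facets that do not
contain it, can fail for every choice of the vertex~\cite{cdw,efu}. The best
general result known to us is due to Escalona, Fabila-Monroy, and
Urrutia~\cite{efu}. They allow extra vertices inside the hull, called
\emph{Steiner points}, and show that $\lfloor (m-2)/2\rfloor$ suffice when the
hull has $m$ vertices. Their method, like that of Gopi and Eppstein~\cite{ge}
for surfaces, covers the dual graph by disjoint cycles and then spends a new
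point to merge two of them.

Here we lower the bound to $\lfloor (m+3)/5\rfloor$
(Theorem~\ref{thm:main}). One Steiner point is made to merge all the cycles
that pass by a hull vertex, and we show that this can be done at any set of
vertices, adjacent or not. We also give a sufficient condition for using no
Steiner points (Theorem~\ref{thm:four}). These results fall short of settling
Problem~29 itself; Section~\ref{sec:discussion} says what is missing.

\section{Overview of Construction}
\label{sec:overview}

Let $X\subset\mathbb{R}^3$ be a finite set of at least four points, no four
coplanar. Let $P$ be its convex hull, and let $T$ be the boundary of $P$, a
triangulated sphere with $m$ vertices and $2m-4$ facets. A
\emph{tetrahedralization} of $X$ is a face-to-face partition of $P$ into
tetrahedra whose vertex set is $X$ together with any Steiner points. Its
\emph{dual graph} has a node for each tetrahedron and an arc for each shared
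triangle. We call it \emph{Hamiltonian} if the dual graph has a Hamiltonian
cycle. A \emph{cycle cover} is a set of disjoint cycles containing every node.

As in~\cite{ahms,efu}, interior points of $X$ may be ignored. For suppose we
have a Hamiltonian tetrahedralization of the hull vertices. Perturb the Steiner
points so that they and $X$ are in general position, and insert the interior
points one at a time. Each insertion splits a tetrahedron into four mutually
adjacent ones, each inheriting one of its triangles, and the cycle can be
routed through all four.

Call a set $M$ of edges of $T$ a \emph{seam set} if every facet has exactly one
edge in $M$. Thus $|M|=m-2$. The edges of $M$ are \emph{seams}, and the other
edges are \emph{rungs}. Every facet has two rungs, so gluing facets along rungs
partitions them into cyclic \emph{strips}. These strips are a cycle cover of
the cubic planar dual $T^*$ of $T$, and every cycle cover of $T^*$ arises in
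this way. Joining the facets to an interior point $o$ gives a
tetrahedralization with dual graph $T^*$. It remains to merge the strips.

We merge cycles by \emph{switches}. Suppose that $\alpha\beta$ and
$\alpha'\beta'$ are arcs on different cycles of a cover, and that
$\alpha\alpha'$ and $\beta\beta'$ are arcs of the dual graph. Replacing the
first two arcs by the last two unites the two cycles.

A Steiner point on the segment from $o$ to a hull vertex $v$ creates a ring of
tetrahedra, one for each facet at $v$. This ring can be switched with every
strip that has a facet at $v$. Different strips are separated by cycles of
seams, so we place rings at a set $S$ of vertices that meets every cycle of
$M$. The difficulty is that the rings of adjacent vertices overlap. One ring
then lies between the other and the strips, and two switches may compete for
the same arc. We avoid this by stacking the rings in a suitable order.

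\section{Construction for Arbitrary Hulls}
\label{sec:construction}

Fix a seam set $M$ and a set $S$ of vertices meeting every cycle of $M$. We may
assume that each vertex of $S$ is incident to a seam, since other vertices can
be dropped from $S$. A strip \emph{touches} a vertex if it has a facet at that
vertex.

A \emph{fan} at $v\in S$ is a maximal sequence of rungs that are consecutive
around $v$. It is \emph{thin} if it has one rung and \emph{wide} otherwise. The
\emph{facets of the fan} are those containing one of its rungs. They all belong
to one strip. Every facet at $v$ has a rung at $v$, and so is a facet of some
fan at $v$.

For each $v\in S$ and each strip $C$ touching $v$, choose one fan $F(v,C)$ at
$v$ whose facets belong to $C$, taking a wide one if possible. Then order $S$ so
that the following holds; Lemma~\ref{lem:order} shows that this can be done.
\begin{quote}
$(*)$ If $F(v,C)$ is thin, with rung $va$, and $a\in S$, then $a$ precedes $v$.
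\end{quote}
We process the vertices of $S$ in this order. Vertices outside $S$ are never
processed, and count as later than all vertices of $S$.

Choose a point $o$ in the interior of $P$, and for $v\in S$ let $v^\circ$ be the
midpoint of $ov$. These $|S|+1$ points are the Steiner points. At any time, the
\emph{position} $p(x)$ of a vertex $x$ of $T$ is $x^\circ$ if $x$ is an
unprocessed vertex of $S$, and $x$ otherwise.

We begin with one \emph{base} tetrahedron $o\,p(x)\,p(y)\,p(z)$ for each facet
$xyz$. These fill a star-shaped polyhedron inside $P$, and the strips give a
cycle cover of their dual graph. Every tetrahedron that we create will lie in
the cone from $o$ over one facet; we say that it lies \emph{under} that facet.
The latest one created under a facet is the \emph{outer} tetrahedron of the
facet.

To process $v$, add the tetrahedron $v^\circ v\,p(x)\,p(y)$ under each facet
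$vxy$. It is glued to the previous outer tetrahedron along the triangle
$v^\circ p(x)\,p(y)$, and enlarges the filled part of the cone from
$o\,v^\circ p(x)\,p(y)$ to $o\,v\,p(x)\,p(y)$. The new tetrahedra under the two
facets at an edge $vx$ share the triangle $v^\circ v\,p(x)$. So the complex
stays face-to-face, and the new tetrahedra form a cycle of the dual graph, the
\emph{ring} of $v$. Add the ring to the cycle cover. Once all of $S$ has been
processed, the complex fills $P$.

Call an edge of $T$ \emph{open} if the outer tetrahedra of its two facets are
joined by an arc of the current cover. If $vx$ is open just before $v$ is
processed, that arc can be switched with the arc of the new ring under the same
two facets, provided the two arcs are on different cycles. We call this
\emph{switching at $vx$}. Cycles are only ever merged, so the base tetrahedra
of a strip $C$ always lie on one cycle, the \emph{cycle of $C$}. The same is
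true of each ring.

To finish processing $v$, take in turn each strip $C$ that touches $v$. If the
ring of $v$ is not yet on the cycle of $C$, switch at the edge $e(v,C)$ defined
as follows.
\begin{enumerate}
\item No vertex of any facet of $F(v,C)$ was processed before $v$. Then
$e(v,C)$ is a rung $va$ of $F(v,C)$ with $a$ as late as possible.

\item Some vertex $y_0$ of a facet of $F(v,C)$ was processed before $v$. Given
$y_i$, look for a facet $v\,y_i\,y_{i+1}$ such that $y_{i+1}$ was processed
after $y_i$ and before $v$. Continue until reaching a vertex $y=y_k$ for which
there is no such facet. Then $e(v,C)=vy$.
\end{enumerate}

\section{Proof of the Construction}
\label{sec:proof}

\begin{lemma}
\label{lem:order}
The set $S$ has an order satisfying $(*)$.
\end{lemma}

\begin{proof}
For each requirement in $(*)$, direct the rung from $v$ to $a$ and label it
$C$. We must show that there is no directed cycle.

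Consider such a rung $va$, and let $vax$ and $vax'$ be its facets. The fan at
$v$ is thin, so $vx$ and $vx'$ are seams. Hence $ax$, $av$, and $ax'$ are
consecutive rungs at $a$. It follows that $F(a,C)$ is wide, and no rung
directed out of $a$ has label $C$. Consecutive rungs of a directed path
therefore have different labels.

Through each strip draw a simple closed curve that crosses each of its rungs
once and meets no seam. These curves are disjoint and lie on a sphere. So the
regions between them are the nodes of a tree that has one arc for each curve. A
directed cycle would give a closed walk of positive length in this tree that
never uses the same arc twice in succession. No such walk exists.
\end{proof}

\begin{lemma}
\label{lem:switch}
Let $C$ be a strip touching $v\in S$. Just before $v$ is processed, $e(v,C)$ is
open, and the outer tetrahedra of its facets lie on the cycle of $C$. After $v$
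is processed, the ring of $v$ lies on the cycle of $C$.
\end{lemma}

\begin{proof}
We use induction along the order of $S$. Observe that an arc between two
tetrahedra under the two facets at an edge $xy$ can leave the cover only by a
switch at $xy$. Such a switch happens only while $x$ or $y$ is being processed.

In Case~1, the outer tetrahedra at $va$ are still base tetrahedra of $C$. They
were joined in the initial cover because $va$ is a rung. They are still joined,
because neither $v$ nor $a$ has been processed.

In Case~2, $y$ is the most recently processed vertex of both facets at $vy$.
Their outer tetrahedra are therefore consecutive in the ring of $y$, and $vy$ is
open unless we switched at $vy$ while processing $y$. Suppose that we did.
Since $v$ was unprocessed at that time, the edge was chosen by Case~1, as a
rung of some fan $F(y,C')$. This fan is not thin, for otherwise $v$ would
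precede $y$ by $(*)$. So it has a rung $yz$ next to $yv$, and $vyz$ is a facet.
By the hypothesis of Case~1, $z$ was not processed before $y$. By the choice
made in Case~1, $z$ is not later than $v$. Thus $z$ was processed after $y$ and
before $v$, contrary to the choice of $y$. Hence $vy$ is open.

We still need the ring of $y$ to be on the cycle of $C$. The strip $C$ touches
$y_0$, so by induction this holds for the ring of $y_0$. The strip containing
the facet $v\,y_i\,y_{i+1}$ touches both $y_i$ and $y_{i+1}$, so by induction
their rings lie on a common cycle. Therefore the rings of $y_0,\dots,y_k$ all
lie on the cycle of $C$. This proves the first claim.

Finally, consider the moment at which $C$ is taken up during the processing of
$v$. If we have already switched at $e(v,C)$, then the ring of $v$ is on the
cycle of $C$. Otherwise both arcs needed for that switch are still in the
cover, by the observation above. One is on the cycle of $C$ and the other is on
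the cycle containing the ring. If these cycles differ, the switch unites them.
\end{proof}

\begin{theorem}
\label{thm:fvs}
If $M$ is a seam set of $T$ and $S$ is a set of vertices meeting every cycle of
$M$, then $X$ has a Hamiltonian tetrahedralization with at most $|S|+1$ Steiner
points.
\end{theorem}

\begin{proof}
Run the construction. By Lemma~\ref{lem:switch}, each ring ends on the cycle of
a strip, so it is enough to show that all strips have the same cycle.

Suppose not. Fix one cycle of the final cover. Color a facet red if its base
tetrahedron is on this cycle, and blue otherwise. Both colors occur, and each
strip has one color. So the edges between a red and a blue facet form a
nonempty set of seams. Every vertex meets an even number of these edges, and
hence they contain a cycle of $M$. That cycle passes through some $v\in S$,
which is then touched by both a red and a blue strip. This contradicts
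Lemma~\ref{lem:switch}.

The interior points of $X$ are now inserted as in Section~\ref{sec:overview}.
\end{proof}

To choose $M$ and $S$ we use two known results. Kaiser and
\v{S}krekovski~\cite{ks} proved that every bridgeless cubic graph has a cycle
cover that contains an edge of every inclusion-minimal edge cut of size three
or four. Kelly and Liu~\cite{kl} proved that every planar graph with $e$ edges
and no cycle shorter than five has a set of at most $e/5$ vertices meeting all
its cycles.

\begin{theorem}
\label{thm:main}
Every set of points in general position in $\mathbb{R}^3$ with $m\ge4$ hull
vertices has a Hamiltonian tetrahedralization with at most
$\lfloor (m+3)/5\rfloor$ Steiner points, all interior to the hull.
\end{theorem}

\begin{proof}
The graph $T^*$ is cubic and bridgeless. Take the cycle cover given by Kaiser
and \v{S}krekovski, and let $M$ be its seam set. The cycles of $T$ are dual to
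the minimal edge cuts of $T^*$, so every cycle of length three or four in $T$
contains a rung. Thus $M$ is a planar graph with $m-2$ edges and no cycle
shorter than five. Kelly and Liu's theorem gives a set $S$ with
$|S|\le\lfloor (m-2)/5\rfloor$, and Theorem~\ref{thm:fvs} applies.
\end{proof}

General position was not used in Section~\ref{sec:construction}. The same bound
therefore holds for every convex polytope with $m$ vertices: first triangulate
its facets by diagonals.

\section{Four-Connected Hulls}
\label{sec:four}

Now let $o$ be a vertex of $P$. Let $ab$ be an edge whose facets $abc$ and
$abd$ both avoid $o$. Call $ab$ \emph{flippable} if the segment $cd$ crosses
the triangle $oab$. Equivalently, the two facets form a convex quadrilateral in
central projection from $o$. A facet avoiding $o$ is \emph{stuck} if none of
its edges is flippable. For example, if the projected facets are all acute
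triangles, none is stuck. Recall that $T$ always has a vertex of degree at most
five.

\begin{theorem}
\label{thm:four}
Suppose that the graph of $T$ is $4$-connected. Let $o$ be a vertex of degree
at most five, and let $s$ be the number of stuck facets. Then $X$ has a
Hamiltonian tetrahedralization with at most $s$ Steiner points. In particular,
if no facet is stuck, no Steiner point is needed.
\end{theorem}

The proof uses the following theorem on Tutte cycles, due to Thomas and
Yu~\cite{ty} and to Sanders~\cite{s}. Let $H$ be a $2$-connected plane graph
with outer cycle $B$, and prescribe three arcs of $B$. Then $H$ has a cycle $Z$
through these arcs such that each component of $H-V(Z)$ has at most three
neighbors on $Z$, and at most two if it contains a node of $B$.

\begin{proof}
Join $o$ to every facet that avoids it. The dual graph $H$ of this
tetrahedralization is $T^*$ with the facets at $o$ removed. By
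$4$-connectivity, every triangle of $T$ is a facet. So every edge cut of $T^*$
of size at most three cuts off a single node. Also, the cycle of neighbors of
$o$ has no chord, so $H$ has no bridge. Being connected and of maximum degree
at most three, $H$ is $2$-connected.

Each edge of the cycle of neighbors of $o$ belongs to one facet of $H$. Call
these four or five facets \emph{border nodes}. They are distinct, have degree
two in $H$, and lie on its outer cycle $B$. All other nodes have degree three.
Mark three border nodes so that no two unmarked ones are consecutive among the
border nodes along $B$. Prescribe an arc of $B$ at each marked node, and take
the cycle $Z$ given above.

We claim that each component $K$ of $H-V(Z)$ is a single node. A node of $Z$
has at most one arc outside $Z$, so the number of arcs of $H$ leaving $K$
equals its number of neighbors on $Z$. If $K$ has no border node, at most three
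arcs of $T^*$ leave it. If $K$ has a border node, at most two arcs of $H$ leave
it. It cannot then have two border nodes: there is a marked node between them
in both directions along $B$, which would force four arcs of $B$ to leave $K$.
So again at most three arcs of $T^*$ leave $K$. The other side of this cut
contains $Z$, and the claim follows.

Pair each facet $abc$ of $H$ missed by $Z$ with a neighbor $abd$ in $H$, across
a flippable edge if there is one. The node $abd$ is on $Z$, and $Z$ uses its
other two arcs, those through the triangles $oad$ and $obd$. In particular the
pairs are disjoint. We retriangulate each union $oabc\cup oabd$ without
changing its boundary.
\begin{enumerate}
\item If $ab$ is flippable, replace the two tetrahedra by the three around
$cd$. Reroute $Z$ through $oacd$, $abcd$, $obcd$.

\item If $abc$ is stuck, put a Steiner point $q$ inside the triangle $oab$,
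splitting each of the two tetrahedra into three. Reroute $Z$ through $oaqd$,
$oaqc$, $obqc$, $abqc$, $abqd$, $obqd$.
\end{enumerate}
In both cases the new path runs from $oad$ to $obd$ and visits every new
tetrahedron. The result is a Hamiltonian cycle, and the interior points of $X$
are inserted as before.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Three questions are left open.
\begin{enumerate}
\item Can Steiner points always be avoided? This is the original problem. To
answer it along the lines of Theorem~\ref{thm:four}, one would have to handle
separating triangles, and either force the cycle through the stuck facets or
absorb them by larger retriangulations.

\item Do $o(m)$ Steiner points always suffice?

\item How small can $|S|$ be made in Theorem~\ref{thm:fvs} by choosing the seam
set well? We used only that $M$ has no cycle shorter than five. For this
information alone the ratio $1/5$ is best possible, since $M$ could consist of
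disjoint pentagons. Any better choice of $M$ improves Theorem~\ref{thm:main}
with no further geometry.
\end{enumerate}

\end{document}
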